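# Stretching a heteropolymer at all forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has indicated that a Kratky–Porod chain with quenched random preferred angles stretches like a homogeneous worm-like chain. We prove this for disorder of any strength and for a general class of swivelling joints. The two elongation curves differ by at most a constant times $b/\xi$, the ratio of segment length to persistence length, uniformly from zero to infinite force. We compute the correction of order $b/\xi$ in closed form and show that no choice of persistence length removes it. The limiting curve is insensitive to correlations along the sequence. For a rod with twist rigidity the universality fails, and we obtain the leading low force deviation exactly.

&nbsp;

Force–extension measurements on single molecules [1] are usually fitted to the worm-like chain (WLC), whose only elastic parameter is a persistence length [2]. The molecules, however, carry a frozen sequence. One would like to know when this sequence can be absorbed into the fitted length, and with what error.

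Bensimon, Dohmi and Mézard (BDM) [3] studied a Kratky–Porod chain with random preferred angles. They computed its linear response and found numerically that the whole elongation curve is close to that of a WLC. They left open the accuracy of this agreement, its dependence on the segment length, its range of validity and its origin. Nelson [4] then derived a similar renormalisation for a rod with random bends, to first order in the disorder. Benetatos and Terentjev [5] treated strong disorder in the harmonic, large force approximation, where they found that quenched and annealed bends differ. Random stiffness has been studied numerically [6], and discreteness effects are known for homogeneous chains [7]. The rigorous scaling limits of Ref. [8] concern chains at zero force.

In this paper we answer the questions of BDM without assuming weak disorder or small deflections. We first obtain a sharp error bound and the exact first correction for independent joints. We then turn to correlated sequences and to twist rigidity.

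We write $f=F/k_BT$, and $z=\vec t\cdot\hat z$ for the component of a unit tangent along the force. Scalar products and norms refer to the normalised area measure on the sphere. Let $A=-\Delta/2$, with eigenvalues $A_l=l(l+1)/2$. The WLC of unit persistence length is solved by the largest eigenvalue $\lambda(f)$ of

$$(-A+fz)\,\Omega=\lambda\,\Omega,\qquad \Omega>0,\quad \|\Omega\|=1 .\tag{1}$$

Its relative extension is $X(f)=\lambda'(f)=\langle z\rangle$, where $\langle O\rangle=(\Omega,O\Omega)$. For persistence length $\xi$ the extension is $X(f\xi)$.

The chain of BDM has segments of length $b$, angles $\alpha_i$ between successive segments, and energy

$$\frac{\mathcal E}{k_BT}=-K\sum_i\cos(\alpha_i-\psi_i)-fb\sum_i z_i,\qquad K=\xi_T/b,\tag{2}$$

with quenched $\psi_i\ge0$. More generally, suppose that at zero force $\vec t_i$ has a density $p_i(\alpha_i)$ given $\vec t_{i-1}$, the functions $p_i$ being independent and identically distributed. Denote the average over $p_i$ by $[\cdot]_i$ and the disorder average by an overline. With $u=1-\cos\alpha$, define

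$$\xi=\frac b{\overline{[u]}},\qquad \kappa=\frac{\overline{[u^2]}}{\big(\overline{[u]}\big)^2},\qquad v=\frac{\overline{[u]^2}}{\big(\overline{[u]}\big)^2}-1 .\tag{3}$$

We assume that, in units where $\xi=1$,

$$[u^3]_i\le(bY_i)^3,\qquad p_i(\alpha)\ge b^{-1}e^{-Y_i(1+\alpha^2/b)},\tag{4}$$

where $Y_i\ge1$ is a function of $p_i$ with all moments finite. The constants below depend only on bounds for these moments, and not on $b$ or $f$.

Let $Z_N$ be the partition function, normalised to one at $f=0$. By the lower bound in (4) and Kingman's theorem [9], $(Nb)^{-1}\log Z_N$ converges almost surely to a non-random function $\varphi_b(f)$, which is even and convex. The extension of the long chain is $x_b=\varphi_b'$. Our estimates hold for both one-sided derivatives.

**Our main result** is the bound

$$\sup_{f\ge0}\,\big|x_b(f)-X(f\xi)\big|\le C\,\frac b\xi ,\tag{5}$$

together with the following expansion. Put $y=f(\xi-b/2)$ and $\epsilon=(b/\xi)\sqrt{1+f\xi}$. There is a constant $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$,

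$$x_b(f)=X(y)+\frac b\xi\Big\{(\kappa-2)\,U(y)-v\,V(y)+O\big(\epsilon\log\tfrac1\epsilon\big)\Big\},\tag{6}$$

where $U$ and $V$ are determined by the pure WLC:

$$U(y)=\frac{y+\lambda X-2yX^2-2y\lambda X'}6-\frac{yX'}4,\qquad V(y)=yX'\,(yX-\lambda).\tag{7}$$

The length $\xi-b/2$ is the one read from the exact low force slope of Ref. [3]. The condition on $\epsilon$ allows forces up to order $k_BT\xi/b^2$, the scale at which individual segments are resolved [7].

Let us check that this covers the model (2) at large $K$, when $\eta_i=\sqrt K\psi_i$ has a fixed law with all moments finite. The half gaussian and flat laws of BDM are examples. The weight $e^{-K(1-\cos(\alpha-\psi))}$ is at least $e^{-(K\alpha^2+\eta^2)/2}$. For $\psi\le1$ it lies between two gaussians in $\alpha-\psi$ with widths of order $K^{-1/2}$. Its integral over the sphere is then of order $(1+\eta)/K$, and $[\alpha^6]\le C(1+\eta^2)^3/K^3$. For $\psi>1$ the integral is at most $1\le\eta^2/K$, and the bound on $[\alpha^6]$ is trivial.

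As $K\to\infty$, the variable $\rho=\sqrt K\alpha$ acquires a density proportional to $\rho\,e^{-(\rho-\eta)^2/2}$ on $\rho>0$. Its second moment is the function $G(\eta)$ of BDM, and integration by parts gives its fourth moment as $(\eta^2+7)G-6$. Hence

$$\xi\to\xi_{\rm eff}=\frac{2\xi_T}{\overline G},\qquad \kappa\to\frac{\overline{(\eta^2+7)G}-6}{(\overline G)^2},\qquad v\to\frac{\overline{G^2}}{(\overline G)^2}-1 .\tag{8}$$

In particular $K$ is of order $\xi/b$, so (4) holds with $Y=C(1+\eta^2)$. The next terms of the sine and cosine correct (8) by relative amounts $O(1/K)$. Since $fX'(f)$ is bounded, as shown below, (5) also holds with $\xi_{\rm eff}$ in place of $\xi$.

We now derive (5) and (6), in units where $\xi=1$. Set

$$\omega=\sqrt{1+f},\qquad \epsilon=b\omega,\qquad B=1+f(1-z),\qquad H=A+B .$$

The ground state of $H$ is $\Omega$, with energy $E=1+f-\lambda$. Let $Q$ be the projection orthogonal to $\Omega$. If $P_i$ is the operator with kernel $p_i$, the transfer operators $T_i=e^{-bB/2}P_ie^{-bB/2}$ are contractions, and

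$$\gamma(f):=\lim_{N\to\infty}\frac1N\log(1,T_N\cdots T_11)=b\,(\varphi_b-1-f).\tag{9}$$

By rotation invariance $P_i$ is a function of $A$. To leading order the sequence can therefore only modulate the coefficient of $A$, and this coefficient is averaged over the $1/\epsilon$ segments in a correlation length. To control this averaging we use invariant cones and a Riccati recursion, both classical for finite random matrices [10]. The difficulty here is that $A$ is unbounded and that every estimate must be uniform in $f$.

We first need three facts about the pure chain. At large $f$ the harmonic approximation [11] states that the two lowest eigenvalues of $H$, divided by $\sqrt f$, tend to $1$ and $2$, and that the rescaled ground state tends to the oscillator gaussian. At bounded $f$ the ground state is simple. So $E\le C\omega$, and the gap is at least $2g\omega$ for some constant $g>0$.

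The first fact is that any product $O_k$ of $k\le3$ factors, each equal to $A$ or $B$, satisfies

$$\|O_k\Omega\|\le C\omega^k .\tag{10}$$

For a real function $h$, integration by parts gives

$$\tfrac12\|\nabla(h\Omega)\|^2+\langle(B-E)h^2\rangle=\tfrac12\langle|\nabla h|^2\rangle .$$

Take $h=B^{j/2}$ and use $|\nabla B|^2\le2\omega^2B$. By induction, $\langle B^j\rangle\le C_j\omega^j$ and $\|B^{j/2}\nabla\Omega\|^2\le C_j\omega^{j+1}$. Thus $\Theta=\nabla B\cdot\nabla\Omega$ obeys $\|B^j\Theta\|\le C_j\omega^{j+2}$. The product rule gives

$$\begin{aligned}
A\Omega&=(E-B)\Omega,\\
A(B\Omega)&=\{B(E-B)-fz\}\Omega-\Theta,\\
A(B^2\Omega)&=\{B^2(E-B)-2fzB-|\nabla B|^2\}\Omega-2B\Theta,\\
A\Theta&=(E-B)(\Theta+2fz\Omega)-|\nabla B|^2\Omega .
\end{aligned}\tag{11}$$

The last line uses $\Delta(\nabla z\cdot\nabla h)=\nabla z\cdot\nabla\Delta h-2z\Delta h$. Since $fz=\omega^2-B$, (10) follows. Expanding $\Omega$ in Legendre polynomials, we also get

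$$\sup\Omega^2\le\|(1+A/\omega)\Omega\|^2\sum_l\frac{2l+1}{(1+A_l/\omega)^2}\le C\omega .$$

The second fact is that the gap survives truncation. For a large enough constant $R\ge1$, the bounded operators $A_R=\min(A,R\omega)$ and $B_R=\min(B,R\omega)$ satisfy

$$(w,(A_R+B_R)w)\ge(E+g\omega)\|w\|^2\qquad(w\perp\Omega).\tag{12}$$

Indeed, suppose that a unit vector $w$ violates (12). Its projection $w_1$ on $\{A\le R\omega\}$ has $\|w-w_1\|^2\le C/R$. Let $\chi$ equal $1$ for $B\le\sqrt R\,\omega/2$, vanish for $B\ge\sqrt R\,\omega$, and be linear in $B$ in between. Then $|\nabla\chi|^2\le8\omega/\sqrt R$, and $w_2=\chi w_1$ satisfies $\|w_2-w\|\le CR^{-1/4}$ and

$$\|A^{1/2}w_2\|\le\|A_R^{1/2}w\|+C\sqrt\omega\,R^{-1/4},\qquad \|B^{1/2}w_2\|\le\|B_R^{1/2}w\|+C\sqrt\omega\,R^{-1/4}.$$

For large $R$ this contradicts $(w_2,Hw_2)\ge(E+2g\omega)\|Qw_2\|^2$.

The third fact is analyticity in the disc $\mathcal D=\{|\zeta-f|\le\delta\omega^2\}$ of complex forces, for a small constant $\delta$. There $B_\zeta=1+\zeta(1-z)$ obeys $|B_\zeta-B|\le2\delta B$. Integration by parts gives $\|Ah\|^2+\|Bh\|^2\le\|Hh\|^2+\omega^2\|h\|^2$. Hence $A(H-\mu)^{-1}$ and $B(H-\mu)^{-1}$ are bounded by a constant on the circle $|\mu-E|=g\omega$, and the resolvent series of $A+B_\zeta$ converges on this circle. The eigenvalue $E(\zeta)$ and the eigenvector $\Omega_\zeta$, normalised by $\int\Omega_\zeta^2=1$, are therefore analytic in $\mathcal D$, with

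$$|E(\zeta)|+\|A\Omega_\zeta\|\le C\omega,\qquad\|\Omega_\zeta\|\le C.\tag{13}$$

By Cauchy's estimates, each derivative with respect to the force costs a factor $\omega^{-2}$. In particular $1-X=E'=O(1/\omega)$ and $X'=O(\omega^{-3})$. Note that (10) also allows factors $B_\zeta$. For $f\ge1$ they are affine in $B$ with bounded coefficients, and for $f\le1$ all quantities are bounded.

Consider next a single joint, and put $a=[u]/b$ and $c=[u^2]/b^2$. Then $\bar a=1$, $\overline{a^2}=1+v$ and $\bar c=\kappa$. The eigenvalues of $P$ are $[\mathcal P_l(1-u)]$, where $\mathcal P_l$ is the Legendre polynomial. Since $|\mathcal P_l^{(k)}|\le\mathcal P_l^{(k)}(1)\le A_l^k/k!$ on $[-1,1]$, we have

$$P=1-baA+\tfrac14b^2c\,(A^2-A)+\dots,$$

and the error after $k\le3$ terms is at most $(bYA)^k$ in absolute value. Expand the three factors of $T$ from right to left, using (10) and the fact that each factor is a contraction. At force $\zeta\in\mathcal D$ this gives

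$$\|(T-1)h\|\le bY\|Ah\|+b\|B_\zeta h\|,\qquad T\Omega=\Omega-b(aA+B_\zeta)\Omega+O(\epsilon^2Y^2).\tag{14}$$

At $\zeta=f$, the next order gives

$$d:=(\Omega,T\Omega)=1-b\big(a\langle A\rangle+\langle B\rangle\big)+b^2\Big(\frac c4\langle A^2-A\rangle+a\langle AB\rangle+\frac12\langle B^2\rangle\Big)+O(\epsilon^3Y^3).\tag{15}$$

The high harmonics require a separate bound,

$$1-P^2\ge2baA_R-C\epsilon^2Y^2 .\tag{16}$$

By Jensen's inequality it suffices to show that $1-\mathcal P_l(1-u)^2\ge2u\min(A_l,R\omega)-C\omega^2u^2$. For $A_l\le8R\omega$ this is Taylor's formula. For larger $l$ we use Sonin's function [12], $\mathcal P_l(x)^2+(1-x^2)\mathcal P_l'(x)^2/2A_l$. Its derivative $x\mathcal P_l'^2/A_l$ is nonnegative for $x\ge0$, and exceeds $A_l/4$ when $1-x\le1/2A_l$. Thus, for $u\le1$,

$$1-\mathcal P_l(1-u)^2\ge\min(A_lu/4,\,1/8)\ge2R\omega u-8(R\omega u)^2 .$$

For $u>1$ the last expression is negative. This proves (16).

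We now turn to products of transfer operators, taking $\epsilon$ small. Call a joint *tame* if $Y\le\epsilon^{-1/10}$, and put $m=\lceil\epsilon^{-1/4}\rceil$ and $\delta'=\delta+\epsilon^{1/10}$. We claim that a product $S$ of $k\le m$ tame operators at force $\zeta$ satisfies, for every unit vector $w$,

$$\|Sw\|^2\le1-2b\sum_{j=1}^k\big(w,(a_jA_R+B_R)w\big)+Ck\epsilon\,\delta' .\tag{17}$$

At $\zeta=f$ one may replace $\delta'$ by $\epsilon^{1/10}$.

To prove this, note first that each of the $3k$ factors $O$ of $S$ obeys

$$\|(1-O)h\|^2\le C\big(\|h\|^2-\|Oh\|^2\big).\tag{18}$$

For $e^{-bB_\zeta/2}$ the reason is that $|{\rm Im}\,B_\zeta|\le{\rm Re}\,B_\zeta$. For $P$ the reason is that $P\ge-3/4$. Indeed, positive definiteness of $\mathcal P_l(\vec t\cdot\vec t\,')$ on the vertices of an equilateral triangle gives $\mathcal P_l(\cos\alpha)\ge-1/2$ for $\alpha\le2\pi/3$, and larger angles have probability at most $bY$.

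If $1-\|Sw\|^2\ge4Rk\epsilon^{9/10}$, then (17) is immediate. Otherwise (18) and the Cauchy–Schwarz inequality show that all intermediate images of $w$ lie within $C(k^2\epsilon^{9/10})^{1/2}\le C\epsilon^{1/5}$ of $w$. Add up the losses of squared norm due to the successive factors, using (16) and $1-|e^{-bB_\zeta/2}|^2\ge bB_R-C\epsilon(\delta+\epsilon)$. The quadratic forms involved have norm $O(\epsilon^{9/10})$, so evaluating each of them at $w$ costs $O(\epsilon^{11/10})$. This gives (17).

Define a block to be $\lceil\epsilon^{-10}\rceil$ successive windows of $m$ joints. Let $n$ be its length and $\Pi$ the product of its operators. Call the block *good* if all its joints are tame and if, in every window, the mean of the $a_j$ is within $\epsilon^{1/10}$ of $1$. The $k$-th absolute moment of this deviation is $O(m^{-k/2})=O(\epsilon^{k/8})$. A block is thus bad with probability $O(\epsilon^\infty)$, meaning smaller than every power of $\epsilon$.

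For a window $S$ of a good block, put $\tau=m\epsilon$. Telescoping (14) and combining (12) with (17), we obtain

$$\begin{gathered}S\Omega,\ S^\dagger\Omega=(1-mbE)\,\Omega+O(\delta'\tau),\\ \|Sw\|\le(1-mbE-g\tau+C\delta'\tau)\|w\|\qquad(w\perp\Omega).\end{gathered}\tag{19}$$

Let $r\le1/2$ be a small constant, to be fixed below independently of $\delta$. Choose $\delta$, and then $\epsilon_0$, so that $C\delta'\ll gr$. By (19), each window maps the cone $\|Qh\|\le r|(\Omega,h)|$ into itself and multiplies $(\Omega,h)$ by $1+O(\tau)$. This holds simultaneously for all $\zeta\in\mathcal D$. Consequently

$$J(\zeta)=\frac1n\,\overline{\mathbf 1_{\rm good}\log(\Omega,\Pi\Omega)}$$

is analytic in $\mathcal D$, with $|J|\le C\epsilon$.

The function $J$ approximates the free energy very accurately:

$$|\gamma(\zeta)-J(\zeta)|\le C\epsilon^9\qquad(\zeta\in\mathcal D\text{ real}).\tag{20}$$

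To see this, take a good block and a real $w\perp\Omega$ with $\|w\|\le r$. Both vectors $\Pi(\Omega\pm w)$ lie in the cone and have positive components along $\Omega$, whose sum is $2(\Omega,\Pi\Omega)$. Hence $\|\Pi\|\le C(\Omega,\Pi\Omega)$. On bad blocks $\|\Pi\|\le1$, so submultiplicativity gives $\gamma\le J+C/n$.

For the lower bound, let $\tilde\Omega$ be the restriction of $\Omega$ to the cap $B\le R'\omega$. We have $\|\Omega-\tilde\Omega\|^2\le C/R'$. For a large constant $R'$ it follows that $(\tilde\Omega,\Pi\tilde\Omega)\ge\frac12(\Omega,\Pi\Omega)$ on good blocks. Two points of the cap make an angle $\alpha$ with $\alpha^2\le C/\omega$, and $\Omega^2\le C/b$. By (4), every kernel, tame or not, then satisfies

$$T_j(\vec t,\vec t\,')\ge e^{-CY_j/\epsilon}\,\tilde\Omega(\vec t\,)\,\tilde\Omega(\vec t\,').$$

Cut a long chain into blocks separated by single joints. Apply this inequality to the separating joints and to all joints of the bad blocks. The law of large numbers gives $(n+1)\gamma\ge nJ-C/\epsilon-O(\epsilon^\infty)$, which completes the proof of (20).

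We can now compute $J$ at the centre $\zeta=f$ of the disc. Write $T_j\cdots T_1\Omega\propto\Omega+w_j$ with $w_j\perp\Omega$. A tame joint multiplies the component along $\Omega$ by $d\,\{1+(q,w)\}$, and sends $w$ to

$$w'=\frac{q+Lw}{1+(q,w)},\qquad q=\frac{QT\Omega}d,\qquad L=\frac{QTQ}d .\tag{21}$$

For other joints we set $d=1$, $q=0$, $L=0$. Equation (14), the identity $QH\Omega=0$, and (12) combined with (17) for $k=1$ give

$$\|q\|\le C\epsilon Y,\quad \|\bar q\|\le C\epsilon^2,\quad \|Lq-q\|\le C\epsilon^2Y^2,\quad \overline{\|Lw\|^2}\le(1-g\epsilon)\|w\|^2 .\tag{22}$$

Since $L$ is symmetric, the cross term $(q,Lw)$ has mean $O(\epsilon^2)$. For $\|w\|\le2r$ the denominator in (21) is $1+O(r\epsilon Y)$. Therefore

$$\overline{\|w'\|^2}\le(1-g\epsilon+Cr\epsilon)\|w\|^2+C\epsilon^2 ,$$

with $C$ independent of $r$ and $\delta$. We fix $r$ so that $Cr\le g/2$.

Let $I_j$ be the indicator that the first $j$ joints are tame and that $\|w_i\|\le2r$ for all $i\le j$. It equals one on good blocks, because an incomplete window and its adjoint move $\Omega$ by only $O(m\epsilon^{9/10})$. Joint $j+1$ is independent of $I_j$ and $w_j$, so the last inequality yields $\overline{I_j\|w_j\|^2}\le C\epsilon$. Averaging (21) then gives

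$$\overline{I_{j+1}w_{j+1}}=\bar L\;\overline{I_jw_j}+O(\epsilon^2).$$

As $\|\bar L\|\le1-g\epsilon/2$, we conclude that $\|\overline{I_jw_j}\|\le C\epsilon$. Hence

$$\overline{I_j\log\{1+(q_{j+1},w_j)\}}=\big(\bar q,\overline{I_jw_j}\big)+O\big(\epsilon^2\,\overline{I_j\|w_j\|^2}\big)=O(\epsilon^3).$$

Replacing $I_j$ by $\mathbf 1_{\rm good}$ costs $O(\epsilon^\infty)$. With (20), we have shown that $\gamma=\overline{\log d}+O(\epsilon^3)$.

We insert (15) and use $\langle(A+B)^2\rangle=E^2$ to eliminate $B$. The result is

$$\varphi_b=\lambda+b\lambda_1+O(b^2\omega^3),\qquad \lambda_1=\frac{\kappa-2}4\langle A^2-A\rangle-\frac v2\langle A\rangle^2-\frac12\langle A\rangle .\tag{23}$$

These averages can be expressed through $\lambda$. The scalar product of the last line of (11) with $\Omega$ gives $3f\langle z^2\rangle=f+2\lambda X$. Since $A\Omega=(fz-\lambda)\Omega$,

$$\langle A\rangle=fX-\lambda,\qquad \langle A^2\rangle=\tfrac13f^2-\tfrac43f\lambda X+\lambda^2 .$$

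Thus the functions (7) are $U=\frac14\partial_f\langle A^2-A\rangle$ and $V=\frac12\partial_f\langle A\rangle^2$, and $\lambda_1'=(\kappa-2)U-vV-\frac12fX'$.

It remains to justify differentiating (23). By (13), the function $J+bE-b^2\lambda_1$ is analytic and $O(\epsilon)$ in $\mathcal D$. It is $O(\epsilon^3)$ on the real diameter, by (20) and by (23) applied at the force $|\zeta|$, after halving $\epsilon_0$. On the disc of half radius it is within $\epsilon^3$ of its Taylor polynomial of degree $k=O(\log(1/\epsilon))$. Bernstein's inequality states that a polynomial of degree $k$, bounded by one on $[-1,1]$, has derivative at most $k$ in modulus at the origin. The derivative of our function at $f$ is therefore $O(\epsilon^3\omega^{-2}\log(1/\epsilon))$.

Moreover $\gamma$ is convex, and $J''=O(\epsilon/\omega^4)$ on the smaller disc. Difference quotients with step $\epsilon^4\omega^2$ and (20) give $\gamma'(f)=J'(f)+O(\epsilon^5/\omega^2)$. Altogether,

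$$x_b(f)=X(f)+b\lambda_1'(f)+O\big(b\,\epsilon\log\tfrac1\epsilon\big).$$

Changing the argument to $y=f(1-b/2)$ absorbs the term $-\frac12bfX'$ with an error $O(b^2)$. This proves (6).

Since $\lambda_1'$ is bounded by (13), the bound (5) follows for $\epsilon\le\epsilon_0$. At the force where $\epsilon=\epsilon_0$ we have $1-X=O(1/\omega)=O(b)$, and so $1-x_b=O(b)$ as well. Both extensions are nondecreasing and at most one. Hence (5) holds at all larger forces too. For $b>\epsilon_0$ it is trivial.

The order $b/\xi$ cannot be improved by refitting the persistence length. At low force, perturbation theory gives

$$\Omega\propto1+fz+\tfrac29f^2\mathcal P_2(z)+O(f^3),\tag{24}$$

so that $X\simeq2f/3$, $U\simeq8f^3/135$ and $V\simeq2f^3/9$. At large force $B/\sqrt f$ becomes exponentially distributed with mean $1/2$ in the state $\Omega$, and its moments stay bounded. Hence $\langle A\rangle\sim\sqrt f/2$ and $\langle A^2\rangle\sim f/2$. By (13) these relations may be differentiated, so $U$ and $V$ both tend to $1/8$.

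Suppose now that $\sup_f|x_b(f)-X(f\xi')|=o(b)$ along a sequence $b\to0$, for some lengths $\xi'$. Looking at one small fixed force shows that $\xi'=1+O(b)$. Along a subsequence, (6) then makes $(\kappa-2)U-vV$ a multiple of $fX'$. The term of order $f$ shows that the multiple is zero. The term of order $f^3$ gives $\kappa-2=15v/4$, whereas large forces give $\kappa-2=v$. So $v=0$ and $\kappa=2$, which are the values for the pure chain.

In the model (2), $G$ is strictly increasing, since $\eta$ tilts the law of $\rho$ by the factor $e^{\eta\rho}$. Thus $v>0$ whenever $\eta$ is not constant, and the distance to the best WLC fit is exactly of order $b/\xi$. For example, strong half gaussian disorder has $\kappa\to3$ and $v\to2$. Equation (6) then gives an offset $-b/8\xi$ in the range $1\ll f\xi\ll(\xi/b)^2$.

Independence of the joints is not needed for the limiting curve. Let the $\eta_i$ in (2) form any stationary ergodic sequence with $\overline{\eta^2}<\infty$, however slowly its correlations decay. Then

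$$\lim_{b\to0}\ \sup_{f\ge0}\big|x_b(f)-X(f\xi_{\rm eff})\big|=0 .\tag{25}$$

To prove this, take $\xi_{\rm eff}=1$, fix $f$ and an integer $k$, and define

$$e_k=\sup_{\vec t}\Big|\frac1{kb}\log\frac{T_k\cdots T_1\Omega}{\Omega}+E\Big| .$$

Since the kernels are positive, multiplying successive groups of $k$ operators gives $|\varphi_b-\lambda|\le\overline{e_k}$. Here $\Omega$ is a fixed smooth positive function. Hence $|\log(T_i\Omega/\Omega)|\le Cb(1+\eta_i^2)$, and $e_k$ has an integrable bound independent of $b$.

At fixed $\eta_i$ and for smooth $h$, we have $T_ih=h-b(a_iA+B)h+o(b)$ uniformly on the sphere, with $a_i\to G(\eta_i)/\overline G$. By dominated convergence,

$$\limsup_{b\to0}|\varphi_b-\lambda|\le C\,\overline{\Big|\frac1k\sum_{i\le k}\frac{G(\eta_i)}{\overline G}-1\Big|}.$$

The right side vanishes as $k\to\infty$ by the ergodic theorem. Convexity then gives $x_b\to X$ pointwise. The convergence is uniform because the $x_b$ are nondecreasing and at most one, while $X$ is continuous and tends to one.

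Free swivelling, on the other hand, is essential. Consider a continuous rod of the kind studied by Nelson [4], with bend and twist stiffness lengths $\xi_T$ and $\xi_{tw}$. Its material frame undergoes the Stratonovich rotations

$$\xi_T^{-1/2}d\beta_a+\xi_d^{-1/2}dW_a\quad(a=1,2),\qquad \xi_{tw}^{-1/2}d\beta_3$$

about its own axes, the third being the tangent. The Brownian motions $\beta_a$ are thermal and the $W_a$ are quenched. The annealed rod is a WLC with $1/\xi=1/\xi_T+1/\xi_d$ [13]. We take $\xi=1$ and put $\sigma^2=1/\xi_d<1$. Let $\varphi$ be any limit point of $\overline{\log Z}$ per unit length. We shall show that

$$\varphi(f)=\lambda(f)-\frac{\sigma^4f^4}{9\,(1-\sigma^4+1/\xi_{tw})}+O(f^5).\tag{26}$$

Let $\hat n(s)$ be the direction of the force in the material frame, initially uniform. Let $D_a$ be the generators of rotations, and let $Z_s(h)$ be the thermal average of $h(\hat n(s))\exp(f\int_0^sn_3)$. Then

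$$dZ(h)=Z\big((\mathcal G+fn_3)h\big)\,ds+\sigma\sum_{a=1}^2Z(D_ah)\circ dW_a,\qquad \mathcal G=\frac{D_1^2+D_2^2}{2\xi_T}+\frac{D_3^2}{2\xi_{tw}} .$$

The Itô correction turns $\mathcal G$ into $-A$ on functions of $n_3$. Apply Itô's formula to $\log Z(\Omega)$, which differs from $\log Z(1)$ by a bounded amount. With $\nu(h)=Z(h)/Z(1)$, we get the exact identity

$$\lambda-\varphi=\frac{\sigma^2}2\lim_{\ell}\frac1\ell\int_0^\ell\sum_{a=1}^2\overline{\Big(\frac{\nu(D_a\Omega)}{\nu(\Omega)}\Big)^2}\,ds .\tag{27}$$

To expand it, we use the normalised equation

$$d\nu(h)=\{\nu(\mathcal Gh)+f\,{\rm Cov}_\nu(h,n_3)\}\,ds+\sigma\sum_a\nu(D_ah)\circ dW_a .$$

On the spherical harmonics of degree one or two, the $D_a$ are antisymmetric and $\mathcal G$ is negative definite. The averages of these harmonics are therefore $O(f)$, uniformly in $s$ and in the disorder. Hence ${\rm Cov}_\nu(\hat n,n_3)=\hat e_3/3+O(f)$. The same damping argument now gives $\nu(\hat n)=f\vec M/3+O(f^2)$, where $\vec M(0)=0$ and

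$$d\vec M=(\hat e_3-\Gamma\vec M)\,ds+\sigma\,\vec M\times\circ\,d\vec W .$$

Here $W_3=0$, and $\Gamma$ is diagonal with $\Gamma_3=1-\sigma^2$ and $\Gamma_1=\Gamma_2=\frac12(1-\sigma^2+1/\xi_{tw})$. The moments of $\vec M$ converge exponentially. Put $M_\perp^2=M_1^2+M_2^2$. Itô's formula for $M_3$, $M_3^2$ and $|\vec M|^2$ gives, in the stationary state,

$$\overline{M_3}=1,\qquad \overline{M_3^2}=1+\tfrac12\sigma^2\,\overline{M_\perp^2},\qquad \Gamma_3\overline{M_3^2}+\Gamma_1\overline{M_\perp^2}=1 .$$

So $\overline{M_\perp^2}=2\sigma^2/(1-\sigma^4+1/\xi_{tw})$. By (24), the integrand of (27) is $f^4\,\overline{M_\perp^2}/9+O(f^5)$, and (26) follows.

The term of order $f^2$ in (26) forces any equivalent WLC to have persistence length $\xi$, and the term of order $f^4$ then excludes it. Since $\varphi$ is the area under the elongation curve, this curve is not that of any WLC. The deviation is quadratic in the disorder variance, which explains why it is absent from the first order calculation of Ref. [4]. Its coefficient vanishes as $\xi_{tw}\to0$, when the bends swivel freely. It is an exact, three dimensional, low force counterpart of the difference found at large force in Ref. [5].

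To summarise, the equivalence observed by BDM is exact in the continuum limit, at all forces and for any ergodic sequence of finite variance. For independent random angles the error is exactly of order $b/\xi$, and its shape depends on the disorder only through $\kappa$ and $v$. The equivalence holds because a swivelling joint freezes the size of a bend but not its direction. Some moment condition such as (4) is needed, since rare free hinges between rigid pieces give a different curve [14]. Two problems remain open: the crossover at $\epsilon\sim1$ in the presence of disorder, and the full elongation curve of the rod with twist rigidity, for which (27) is a starting point.

&nbsp;

[1] S. B. Smith, L. Finzi and C. Bustamante, Science **258**, 1122 (1992).

[2] M. Fixman and J. Kovac, J. Chem. Phys. **58**, 1564 (1973); J. F. Marko and E. D. Siggia, Macromolecules **28**, 8759 (1995).

[3] D. Bensimon, D. Dohmi and M. Mézard, Europhys. Lett. **42**, 97 (1998); cond-mat/9711051.

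[4] P. Nelson, Phys. Rev. Lett. **80**, 5810 (1998).

[5] P. Benetatos and E. M. Terentjev, Phys. Rev. E **82**, 050802 (2010). See also Z. Zhou and B. Joós, Phys. Rev. E **80**, 061911 (2009).

[6] S. Muhuri and M. Rao, J. Stat. Mech. P02005 (2010).

[7] L. Livadaru, R. R. Netz and H. J. Kreuzer, Macromolecules **36**, 3732 (2003); A. Rosa, T. X. Hoang, D. Marenduzzo and A. Maritan, cond-mat/0307015.

[8] F. Caravenna, G. Giacomin and M. Gubinelli, arXiv:0807.4232; P. Kilanowski, P. March and M. Šamara, arXiv:1711.04032.

[9] J. F. C. Kingman, J. Roy. Statist. Soc. B **30**, 499 (1968).

[10] D. Ruelle, Adv. Math. **32**, 68 (1979); B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).

[11] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); B. Helffer and J. Sjöstrand, Comm. Partial Differential Equations **9**, 337 (1984).

[12] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society), Sec. 7.3.

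[13] E. N. Trifonov, R. K.-Z. Tan and S. C. Harvey, in *DNA Bending and Curvature*, edited by W. K. Olson, M. H. Sarma and M. Sundaralingam (Adenine Press, 1987).

[14] M. Yi and P. Benetatos, arXiv:2503.14817.
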